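\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\co}{\mathrm{H}}
\newcommand{\cofi}[1]{\mathrm{H}^{\FI}_{#1}}
\newcommand{\hyfi}[1]{\mathbf{H}^{\FI}_{#1}}
\newcommand{\cube}{\mathcal{H}}
\newcommand{\ab}{\mathcal{A}}
\newcommand{\gaga}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\kert}{\mathbf{K}}
\newcommand{\cone}{\mathbb{D}}
\newcommand{\poly}{\mathbf{Poly}}
\newcommand{\tw}{\tilde{t}}
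\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sr}{st\text{-}rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{Paired modules and sharp stable ranges\\ for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be an ideal in a ring of stable rank at most $s$, where $s\geq 2$. We prove that the $k$-th homology of the level $I$ congruence subgroups, with any constant coefficients, is an $\FI$-module with generation degree and regularity at most $2k+s-2$. Central stability with respect to the linear group of the quotient ring follows in ranks $n\geq 2k+s+1$. The best earlier ranges had slope $4$. The slope $2$ is optimal, and when $s=2$ all three bounds are attained for every $k\geq1$. The main tool is a theorem on $\FI$-modules that extend to degenerate pairings: their regularity is controlled by first syzygies, without the usual factor of $2$.
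\end{abstract}

\tableofcontents

\section{Introduction}
The known linear stable ranges for the homology of congruence subgroups are obtained in two steps:
\begin{enumerate}
\item A highly acyclic complex bounds the $\FI$-hyperhomology of the chains on these groups. The bound has slope $2$ in the homological degree \cite[Proposition 5.4]{CMNR}.
\item General results on $\FI$-modules turn this into bounds for the homology groups themselves \cite{GL,Ba1}. Bahran's characterization of polynomial conditions then carries them over to the action of a linear group \cite[Theorems B and D]{Ba2}. The resulting ranges have slope $4$.
\end{enumerate}
The factor of $2$ lost in (2) comes from the regularity bound of Church--Ellenberg \cite{CE}, where it cannot be avoided \cite[Theorem A]{Ba1}. We show that it disappears for $\FI$-modules with some extra functoriality, which congruence subgroups possess. We also sharpen (1). Together these give the optimal ranges in stable rank $2$.

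\paragraph{Notation.} We put $[n]=\{1,\dots,n\}$. An $\FI$-module $V$ is a functor from finite sets and injections to abelian groups, with values $V_S$ and $V_n=V_{[n]}$. Its degree $\deg V$ is the supremum of the $n$ with $V_n\neq0$, and $\deg 0=-1$. Rings are unital and need not be commutative, and ideals are two-sided. The matrix units are denoted $E_{ab}$.

\paragraph{Shift and derivative.} The shift of $V$ is $(\Sigma V)_S=V_{S\sqcup\{*\}}$. The natural map $V\to\Sigma V$ has kernel $\kert V$ and cokernel $\Delta V$. The \textbf{stable degree} $\delta(V)$ is the least $r\geq-1$ for which $\Delta^{r+1}V$ is torsion.

\paragraph{$\FI$-homology and regularity.} The group $\cofi0(V)_S$ is the quotient of $V_S$ by the images of all $V_T$ with $T\subsetneq S$. The left derived functors of $\cofi0$ are denoted $\cofi p$, and
\[
t_p(V)=\deg\cofi p(V),\qquad \reg(V)=\sup\{t_p(V)-p:p\geq1\}.
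\]

\paragraph{The polynomial condition.} Let $r\geq-1$ and $M\geq0$. The class $\poly_2(r,M)$ of \cite{Ba2} is defined recursively. For $r=-1$ it consists of the modules of degree $<M$. For $r\geq0$ it consists of the $V$ without torsion in degrees $\geq M$ such that $\Delta V\in\poly_2(r-1,\max\{0,M-1\})$. By \cite[Theorem B]{Ba2},
\begin{equation}\label{eq:poly}
\poly_2(r,M)=\{V:\delta(V)\leq r\text{ and }\reg(V)\leq M-1\}.
\end{equation}

\subsection{Paired modules and regularity}

\begin{defn}
A \textbf{pairing} $P$ consists of finitely generated free abelian groups $P^+,P^-$ and a bilinear form $\langle-,-\rangle\colon P^-\times P^+\to\zz$, possibly degenerate. A morphism is a pair of homomorphisms, not necessarily injective, that preserves the form. A \textbf{paired module} is a functor from pairings to abelian groups.
\end{defn}

Let $\hyp=(\zz,\zz)$ with the multiplication form, $L_+=(\zz,0)$ and $L_-=(0,\zz)$. For a finite set $S$, the orthogonal sum $\hyp^S$ has dual bases of columns $e_a$ and rows $f_a$, $a\in S$. The group $\GL_S(\zz)$ acts on it by $e_a\mapsto ge_a$ and $f_a\mapsto f_ag^{-1}$. We regard a paired module $V$ as an $\FI$-module through $V_S=V(\hyp^S)$.

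The projections $P\oplus L_\pm\to P$ are split, so the \textbf{half derivatives}
\[
(\Delta_\pm V)(P)=\ker\big(V(P\oplus L_\pm)\to V(P)\big)
\]
are exact functors of $V$. We write $V^{i,j}=\Delta_+^i\Delta_-^jV$ and
\[
\tw_p(V)=\sup\{m+i+j:\cofi p(V^{i,j})_m\neq0\},
\]
with $\sup\emptyset=-\infty$. Our first result says that for paired modules the regularity hypothesis in \eqref{eq:poly} can be checked on first syzygies.

\begin{thmx}\label{thm:paired}
Let $V$ be a paired module and $M\geq0$ an integer. If $\tw_1(V)\leq M$, then
\[
\tw_p(V)\leq M+p-1\quad\text{for every }p\geq1.
\]
In particular $\reg(V)\leq M-1$, and $V\in\poly_2(r,M)$ whenever $\delta(V)\leq r$.
\end{thmx}

\begin{rem}
By contrast, an $\FI$-module with $t_0,t_1\leq M$ can have regularity $2M-2$ \cite[Theorem A]{Ba1}. The idea of enlarging a category of nondegenerate forms by degenerate ones comes from the work of Djament and Vespa on stable homology; see \cite{Dj1,DV}.
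\end{rem}

\subsection{Stable ranges for congruence subgroups}
For an ideal $I$ of a ring $R$, the groups
\[
\GL_S(R,I)=\ker\big(\GL_S(R)\to\GL_S(R/I)\big)
\]
form an $\FI$-group $\GL_\bullet(R,I)$. We allow $I=R$.

\paragraph{Stable rank.} A column over $R$ is \textbf{unimodular} if it has a left inverse. The condition $\sr(R)\leq s$ means that for each unimodular column $(v_1,\dots,v_m)$ with $m>s$, there are $x_j\in R$ such that $(v_j+x_jv_m)_{j<m}$ is unimodular. A finite algebra over a commutative Noetherian ring of dimension $d$ has stable rank $\leq d+1$ \cite[Theorem 11.1]{Bass}. So $s=2$ covers all Dedekind domains.

The following is our main theorem.

\begin{thmx}\label{thm:main}
Let $I$ be an ideal in a ring $R$ with $\sr(R)\leq s$, where $s\geq2$. For every $k\geq0$ and every abelian group $\ab$, the $\FI$-module $V=\co_k(\GL_\bullet(R,I);\ab)$ satisfies
\[
t_p(V)\leq 2k+s-2+p\quad\text{for every }p\geq0.
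\]
Thus $V$ is generated in degrees $\leq 2k+s-2$, and $\reg(V)\leq 2k+s-2$.
\end{thmx}

\begin{rem}
Djament \cite{Dj2} proved that $\delta(V)\leq2k$. So \eqref{eq:poly} gives $V\in\poly_2(2k,\,2k+s-1)$. In particular $V_n\to V_{n+1}$ is injective for $n\geq2k+s-1$. For $I=R$ this is van der Kallen's isomorphism range \cite[Theorem 4.11]{vdK}. By \cite[Theorem C]{CE} we also get, for every $n$,
\[
\co_k(\GL_n(R,I);\ab)\;\cong\colim_{S\subseteq[n],\ |S|\leq 2k+s-1}\co_k(\GL_S(R,I);\ab).
\]
\end{rem}

\begin{rem}
The first explicit bounds for the presentation degree of $V$ were exponential in $k$ \cite{Pu,CE}. A quadratic bound was found in \cite{CMNR}, and Gan--Li \cite{GL} obtained $4k+2s+4$. The best earlier regularity bound that we know of is $2s+3$ for $k=1$ and $4k+2s$ for $k\geq2$ \cite[Theorem 4.15]{Ba1}.
\end{rem}

\subsection{Stable ranges over the linear group}
Let $\gaga_n$ be the image of $\GL_n(R)$ in $\GL_n(R/I)$. It acts on $\co_k(\GL_n(R,I);\ab)$ by conjugation. Let $\varsigma\in\gaga_n$ be the matrix of the transposition $(n-1\ n)$, and let $\iota$ denote the stabilization maps.

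\begin{thmx}\label{thm:linear}
In the setting of Theorem \ref{thm:main}, the diagram of $\zz\gaga_n$-modules
\begin{equation}\label{eq:coeq}
\Ind_{\gaga_{n-2}}^{\gaga_n}V_{n-2}\rightrightarrows\Ind_{\gaga_{n-1}}^{\gaga_n}V_{n-1}\to V_n
\end{equation}
is a coequalizer for every $n\geq 2k+s+1$. The parallel maps send $g\otimes x$ to $g\otimes\iota x$ and to $g\varsigma\otimes\iota x$.
\end{thmx}

\begin{rem}
If $R$ is commutative and $\SL_n(R)\to\SL_n(R/I)$ is onto, then $\gaga_n$ is the group $\SL_n^{\mathfrak U}(R/I)$ of \cite{Ba2}. Under hypotheses of this kind, Miller--Patzt--Petersen \cite{MPP} proved that \eqref{eq:coeq} is a coequalizer for $n\geq8k+4s+9$. In \cite[Theorem D]{Ba2} this was improved to $n\geq2s+5$ for $k=1$ and $n\geq4k+2s+2$ for $k\geq2$. Theorem \ref{thm:linear} halves the coefficients of $k$ and $s$ again, and needs neither commutativity nor surjectivity.
\end{rem}

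\subsection{Sharpness}

\begin{thmx}\label{thm:sharp}
Let $k\geq1$ and write $V=\co_k(\GL_\bullet(R,I);\zz)$.
\begin{enumerate}
\item If $I$ is a nonzero proper ideal in a Dedekind domain $R$, then $t_0(V)=2k$.
\item For each $k$ there is a pair $(R,I)$ with $\sr(R)\leq2$ such that $t_0(V)=2k$, $t_1(V)=2k+1$, $\reg(V)=2k$, and \eqref{eq:coeq} is not a coequalizer for $n=2k+2$.
\item If $k=1$, then for each $s\geq2$ there is a pair $(R,I)$ with $\sr(R)\leq s$ and $t_0(V)=s$.
\end{enumerate}
\end{thmx}

\begin{rem}
That the slope cannot be smaller than $2$ was known \cite{CMNR,Dj2}. Part (2) shows that for $s=2$ the bounds on $t_0$, $t_1$ and $\reg$, and the range in Theorem \ref{thm:linear}, are best possible for every $k\geq1$. The ring used there is noncommutative when $k\geq2$. By part (3), the constant $s-2$ in the generation bound cannot be lowered uniformly in $k$. We do not know whether the bounds are attained when both $s\geq3$ and $k\geq2$.
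\end{rem}

\section{Homological algebra of paired modules}

\subsection{Cubes and $\FI$-homology}
Let $Y$ be a finite set and $F$ a functor from the subsets of $Y$ to chain complexes. We write $\Tot_YF$ for the total complex of the cube $F$, which has $\bigoplus_{|Y\setminus S|=p}F(S)$ in column $p$. When $F$ takes values in abelian groups, we write $\cube_p(F)=\co_p(\Tot_YF)$. In general there is a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{p,q}=\cube_p(\co_qF)\Longrightarrow\co_{p+q}(\Tot_YF),
\end{equation}
whose edge map is induced by $F(Y)\subseteq\Tot_YF$.

\begin{lem}\label{lem:support}
Suppose that in each degree $F(Y)=\bigoplus_\beta F_\beta$, that each index $\beta$ has a support $\supp\beta\subseteq Y$, and that $F(S)$ is the sum of the $F_\beta$ with $\supp\beta\subseteq S$. Then
\[
\Tot_YF\to F(Y)\Big/\sum_{S\subsetneq Y}F(S)
\]
is a quasi-isomorphism.
\end{lem}
\begin{proof}
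In the cube direction, $\beta$ contributes the augmented chain complex of the simplex on $Y\setminus\supp\beta$, with coefficients in $F_\beta$. This is exact unless $\supp\beta=Y$.
\end{proof}

For a chain complex $C$ of $\FI$-modules, put $\hyfi k(C)_n=\co_k(\Tot_{[n]}(S\mapsto C_S))$. For a module $V$ placed in degree $0$ this is $\cofi k(V)_n$ \cite[Proposition 5.10]{CE}.

On complexes of paired modules, define $(\Sigma C)(P)=C(P\oplus\hyp)$ and let $\cone C$ be the cone of $\iota\colon C\to\Sigma C$. Its differential is $d(x,w)=(dx-\iota w,-dw)$. The functors $\Sigma$, $\cone$ and $\Delta$ commute with $\Delta_\pm$. Since a cube is the cone of a map between opposite faces,
\begin{equation}\label{eq:shift}
\hyfi k(\cone C)_n\cong\hyfi k(C)_{n+1}.
\end{equation}

\subsection{Generators for the homology of a complex}
The next result is where the extra functoriality is used.

\begin{thm}\label{thm:gen}
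Let $C$ be a chain complex of paired modules, $k\in\zz$ and $n\geq0$. Suppose that
\[
\hyfi k(C^{i,j})_m=0\quad\text{whenever }m+i+j=n.
\]
Then $\cofi0(\co_kC)_n=0$.
\end{thm}
\begin{proof}
We induct on $n$. For $n=0$ the hypothesis is the conclusion. Let $n\geq1$. The complexes $\Delta_+C$, $\Delta_-C$ and $\cone C$ satisfy the hypothesis with $n-1$, the last one by \eqref{eq:shift}. So the conclusion holds for them with $n-1$.

Let $N\subseteq C_k(\hyp^{[n]})$ be generated by the boundaries and by the images of the cycles of $C(\hyp^S)$ for $S\subsetneq[n]$. We must show that $N$ contains every cycle.

\emph{Step 1.} Fix distinct $a,b\in[n]$ and put $T=[n]\setminus\{a,b\}$. Call $x\in C_k(\hyp^{[n]})$ \emph{admissible} if, for some $c\in\{a,b\}$, it is the image of a chain $\xi\in C_k(\hyp^{T\cup\{c\}})$ such that $d\xi$ comes from $C_{k-1}(\hyp^T)$. We claim that
\begin{equation}\label{eq:claim}
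gx-x\in N\quad\text{for all admissible }x\text{ and all }g\in\SL_{\{a,b\}}(\zz).
\end{equation}

First let $g$ be an elementary matrix. By symmetry we may take $c=a$. On $\hyp^{T\cup\{a\}}$ the map $g$ changes just one basis vector: either $e_a\mapsto e_a+te_b$ or $f_a\mapsto f_a+tf_b$, with $t\in\zz$. It therefore factors as
\[
\hyp^{T\cup\{a\}}\xrightarrow{\ \gamma_t\ }\hyp^{T\cup\{a\}}\oplus L_\pm\xrightarrow{\ \psi\ }\hyp^{[n]}.
\]
Here $\gamma_t$ adds $t$ times the generator of $L_\pm$ to that basis vector, and $\psi$ sends the generator to $e_b$ or $f_b$ respectively.

Both $\gamma_t$ and $\gamma_0$ are sections of the projection to $\hyp^{T\cup\{a\}}$, and they agree on $\hyp^T$. Hence $\gamma_t\xi-\gamma_0\xi$ is a cycle of $(\Delta_\pm C)(\hyp^{T\cup\{a\}})$. By induction it is homologous to a sum of cycles coming from $C(\hyp^S\oplus L_\pm)$ with $S\subsetneq T\cup\{a\}$. The map $\psi$ carries $\hyp^S\oplus L_\pm$ into $\hyp^{S\cup\{b\}}$, and $S\cup\{b\}\neq[n]$. So $gx-x=\psi(\gamma_t\xi-\gamma_0\xi)$ lies in $N$.

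It follows that such a $g$ preserves $N$. Indeed, it preserves boundaries and the cycles coming from any $S\supseteq\{a,b\}$, while the cycles coming from any other $S$ are admissible. Elementary matrices generate $\SL_2(\zz)$, so the identity $ghx-x=g(hx-x)+(gx-x)$ proves \eqref{eq:claim}.

\emph{Step 2.} Let $z\in C_k(\hyp^{[n]})$ be a cycle. Then $(z,0)$ is a cycle of $(\cone C)(\hyp^{[n-1]})$. Apply the induction hypothesis to $\cone C$. Suppressing the maps induced by inclusions, we get
\[
z=\sum_{a<n}x_a+y+du,\qquad dx_a=w_a,\qquad dy=-\sum_{a<n}w_a,
\]
where
\[
x_a\in C_k(\hyp^{[n]\setminus\{a\}}),\qquad w_a\in C_{k-1}(\hyp^{[n]\setminus\{a,n\}}),\qquad y\in C_k(\hyp^{[n-1]}).
\]
The second equation holds already in $C(\hyp^{[n]\setminus\{a\}})$, and the third in $C(\hyp^{[n-1]})$.

Let $x_a'\in C_k(\hyp^{[n-1]})$ be the image of $x_a$ under the bijection that renames $n$ as $a$. Then $dx_a'=w_a$. So $y+\sum x_a'$ is a cycle of $C(\hyp^{[n-1]})$, and
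\[
z\equiv\sum_{a<n}(x_a-x_a')\pmod N.
\]
In $C(\hyp^{[n]})$, the chain $x_a$ is admissible for the pair $\{a,n\}$. Moreover $x_a'=gx_a$ for the rotation $g\in\SL_{\{a,n\}}(\zz)$ with $e_n\mapsto e_a$ and $e_a\mapsto-e_n$. By \eqref{eq:claim}, $z\in N$.
\end{proof}

\subsection{The derivative and regularity}
We now deduce Theorem \ref{thm:paired}. For a paired module $V$, the complex $\cone V$ has $\co_0=\Delta V$ and $\co_1=\kert V$. So \eqref{eq:ss} and \eqref{eq:shift} give an exact sequence
\begin{equation}\label{eq:les}
\cofi{p-1}(\kert V)_n\to\cofi p(V)_{n+1}\to\cofi p(\Delta V)_n\to\cofi{p-2}(\kert V)_n.
\end{equation}
Bounding regularity by induction on the derivative is the method of \cite{CE,Gan}. The new ingredient is the bound on $\kert V$ in (a) below.

\begin{proof}[Proof of Theorem \ref{thm:paired}]
We show the following for every integer $M$, possibly negative, and every paired module $V$ with $\tw_1(V)\leq M$:
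\begin{enumerate}
\item[(a)] $(\kert V)_n=0$ for $n\geq M$.
\item[(b)] $\tw_1(\Delta V)\leq M-1$.
\item[(c)] $\cofi p(V)_n=0$ for $p\geq1$ and $n\geq M+p$.
\end{enumerate}
If $m+i+j\geq M$, then $\hyfi1((\cone V)^{i,j})_m=\cofi1(V^{i,j})_{m+1}=0$. Theorem \ref{thm:gen} gives $\cofi0(\kert V)_n=0$ for $n\geq M$. Non-bijective injections act as zero on $\kert V$, so $\cofi0(\kert V)=\kert V$. This proves (a).

For (b), apply \eqref{eq:les} with $p=1$ to each $V^{i,j}$. The last term vanishes, so $\cofi1(V^{i,j})_{m+1}$ surjects onto $\cofi1((\Delta V)^{i,j})_m$.

For (c), induct on $n$, for all $V$ and $M$ at once. The group vanishes if $n<p$. Otherwise $\cofi p(\Delta V)_{n-1}=0$ by (b) and induction. Also $\cofi{p-1}(\kert V)_{n-1}$ is a subquotient of a sum of copies of $(\kert V)_{n-p}$, which is zero by (a). Now \eqref{eq:les} gives (c).

Finally, $\tw_1(V^{i,j})\leq M-i-j$. Applying (c) to each $V^{i,j}$ gives $\tw_p(V)\leq M+p-1$. The last assertion follows from \eqref{eq:poly}.
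\end{proof}

\section{Application to congruence subgroups}
Throughout Sections \ref{sec:frames}--\ref{sec:ranges}, $R,I,s,\ab$ are as in Theorem \ref{thm:main}. We abbreviate $\Gamma_S=\GL_S(R,I)$ and $\Gamma_n=\Gamma_{[n]}$.

\subsection{Complexes of partial frames}\label{sec:frames}
Here we prove a relative form of van der Kallen's acyclicity theorem \cite[Theorem 2.6]{vdK}, by an induction modelled on his. Related complexes for congruence subgroups were studied by Charney \cite{Ch}. We need the exact range, for a complex on which the group acts with one orbit of maximal simplices, so we give a full proof.

A simplicial complex is \textbf{$d$-acyclic} if its reduced integral homology vanishes in degrees $\leq d$. For $d=-1$ this means nonempty, and for $d<-1$ it is no condition. Simplices may be empty, and $|\tau|$ is the number of vertices of $\tau$. A \textbf{thickening} of a complex replaces each vertex by a nonempty set of copies, and each simplex by all choices of one copy per vertex. These are the complete join complexes of \cite{HW}. We use two standard facts.
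\begin{enumerate}
\item[(F1)] Let $K'$ be a full subcomplex of $K$. Suppose that $K'\cap\Lk(\tau)$ is $(d-|\tau|)$-acyclic for every simplex $\tau$ of $K$ with no vertex in $K'$. Then $K$ is $d$-acyclic.
\item[(F2)] If $\Lk(\tau)$ is $(d-|\tau|)$-acyclic for every simplex $\tau$ of $K$, then every thickening of $K$ is $d$-acyclic.
\end{enumerate}
For (F1), filter the augmented chains by the number of vertices outside $K'$. For (F2), apply (F1) to a copy of $K$ inside the thickening.

\begin{defn}
A vertex of $\cU_n$ is a pair $(c,v)$, where $c\in[n]$ is called its \textbf{color} and $v\in e_c+I^n$ is unimodular. Vertices of distinct colors form a simplex if the matrix with these columns has a left inverse. The subcomplex $\cX_n\subseteq\cU_n$ consists of the simplices $\{(c,ge_c):c\in A\}$ with $A\subseteq[n]$ and $g\in\Gamma_n$.
\end{defn}

Let $v$ be the matrix of a simplex with color set $A$, and let $f_A$ be the matrix with rows $f_c$, $c\in A$. If $\phi v=1$, then $f_A+(1-f_Av)\phi$ is also a left inverse of $v$. So we may always assume that $\phi\equiv f_A\pmod I$.

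If a vertex $(c,v)$ has $v_c=1$, put $\pi_v(w)=w-vw_c\in R^{[n]\setminus\{c\}}$. By row and column operations, vertices of the other colors form a simplex with $(c,v)$ exactly when their images under $\pi_v$ form a simplex of $\cU_{[n]\setminus\{c\}}\cong\cU_{n-1}$.

\begin{lem}\label{lem:sr}
Let $(c,v)$ be a vertex of $\cU_n$, let $h\in[n]\setminus\{c\}$, and let $J\subseteq[n]\setminus\{h\}$ have $s$ elements.
\begin{enumerate}
\item There are $t_j\in I$, zero for $j\notin J$, such that $(v_j+t_jv_h)_{j\neq h}$ is unimodular.
\item There is $g\in\Gamma_n$ with $(gv)_c=1$ such that $g-1$ vanishes outside the rows $J\cup\{c,h\}$.
\end{enumerate}
Consequently, every simplex of $\cU_n$ with at most $n-s$ vertices lies in $\cX_n$.
\end{lem}
\begin{proof}
Choose a row $\phi\equiv f_c$ with $\phi v=1$, and put $y=\sum_{l\notin J}\phi_lv_l$. The column $((v_j)_{j\in J},y)$ is unimodular. So $(v_j+x_jy)_{j\in J}$ is unimodular for some $x_j\in R$. Set $t_j=x_j\phi_h\in I$. Each $v_j+x_jy$ lies in the left ideal generated by the entries of the column in (1), which proves (1).

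After these row operations, put $a=v_c-1\in I$. By (1), we can add $I$-multiples of the other entries to $v_h$ to make $v_h=a$. The matrix $(1+E_{ch})(1-aE_{hc})(1-E_{ch})\in\Gamma_n$ then changes $(v_c,v_h)=(1+a,a)$ into $(1,0)$. This proves (2).

For the last statement, take a nonempty simplex with at most $n-s$ vertices. By (2) and further row operations over $I$, we move one of its vertices to $(c,e_c)$. By induction we make the other columns standard outside row $c$. Finally we clear their entries in row $c$ by elementary matrices over $I$, which fix $e_c$.
\end{proof}

For a simplex $\sigma$ of $\cU_n$ with no vertex of color $n$, let $\cY_n(\sigma)$ be the full subcomplex of $\Lk(\sigma)$ on the vertices $(c,w)$ with $w_n=\delta_{cn}$.

\begin{prop}\label{prop:U}
For every simplex $\sigma$ of $\cU_n$, the link $\Lk(\sigma)$ is $(n-s-1-|\sigma|)$-acyclic. If $\sigma$ has no vertex of color $n$, the same holds for $\cY_n(\sigma)$.
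\end{prop}
\begin{proof}
Induct on $n$. Put $d=n-s-1-|\sigma|$. We may assume $d\geq-1$, that is, $|\sigma|\leq n-s$.

\emph{The link of $\sigma\neq\emptyset$.} By Lemma \ref{lem:sr} we may take $\sigma$ to consist of standard basis vectors. Its link is then a thickening of $\cU_{n-|\sigma|}$, and is $d$-acyclic by induction and (F2).

\emph{The complex $\cY_n(\emptyset)$.} This is the join of $\cU_{n-1}$ with the nonempty discrete set $e_n+I^{n-1}$. So it is $d$-acyclic by induction.

\emph{The complex $\cY_n(\sigma)$ for $\sigma\neq\emptyset$.} Let $(c,v)$ be a vertex of $\sigma$. If $n=s+1$, then $|\sigma|=1$ and $d=-1$. Lemma \ref{lem:sr}(1) with $h=n$ gives a vector $w=e_n-\sum e_jt_j$ for which $\pi_w(v)$ is unimodular. So $(n,w)$ is a vertex of $\cY_n(\sigma)$.

Now let $n\geq s+2$. Use Lemma \ref{lem:sr}(2) with $J\cup\{h\}\subseteq[n-1]$. The resulting $g$ preserves last coordinates, so we may assume $v_c=1$. Define full subcomplexes
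\[
K_2\subseteq K_1\subseteq K=\cY_n(\sigma)
\]
as follows: $K_1$ omits the vertices $(n,w)$ with $w_c\neq0$, and $K_2$ omits all vertices with $w_c\neq0$.

A simplex $\tau$ of $K_1$ with no vertex in $K_2$ has no vertex of color $n$. The map $\pi_v$ identifies $K_2\cap\Lk_K(\tau)$ with $\cY_{n-1}(\sigma')$, where $\sigma'$ is the image of $(\sigma\cup\tau)\setminus\{(c,v)\}$. This complex is $(d-|\tau|)$-acyclic by induction. So $K_1$ is $d$-acyclic by (F1).

The vertices of $K$ outside $K_1$ have color $n$, so no two are adjacent. For such a vertex $(n,w)$ we have $w_n=1$. The map $\pi_w$ identifies its link in $K$ with the link of $\pi_w(\sigma)$ in $\cU_{n-1}$, which is $(d-1)$-acyclic. So $K$ is $d$-acyclic by (F1).

\emph{The complex $\cU_n$ itself.} Let $K_1\subseteq\cU_n$ omit the vertices $(n,w)$ with $w_n\neq1$, and let $K_2=\cY_n(\emptyset)$. A simplex $\tau$ of $K_1$ with no vertex in $K_2$ has no vertex of color $n$, and $K_2\cap\Lk(\tau)=\cY_n(\tau)$. So $K_1$ is $d$-acyclic by (F1). The omitted vertices are pairwise nonadjacent, and their links are $(d-1)$-acyclic by the first case. One more use of (F1) finishes the proof.
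\end{proof}

\begin{prop}\label{prop:X}
Every thickening of $\cX_n$ is $(n-s-1)$-acyclic.
\end{prop}
\begin{proof}
We first treat $\cX_n$ itself, and may assume $n>s$. By Lemma \ref{lem:sr}, $\cX_n$ contains the $(n-s-1)$-skeleton of $\cU_n$. By Proposition \ref{prop:U}, it suffices to show that $\partial\tau$ bounds in $\cX_n$ for every simplex $\tau=\{(l,v_l):l\in A\}$ of $\cU_n$ with $|A|=n-s+1$. Here the $v_l$ denote columns.

Since $s\geq2$, there is a color $b\notin A$. Choose rows $\phi_l\equiv f_l$ with $\phi_lv_{l'}=\delta_{ll'}$ for $l,l'\in A$. Fix $l_0\in A$, and choose $g\in\Gamma_n$ with $ge_l=v_l$ for $l\in A\setminus\{l_0\}$. The elements $\phi_lge_b$ all lie in $I$. Adding $I$-multiples of the columns $v_l$, $l\neq l_0$, to the column $u=ge_b$ of $g$, we arrange that $\phi_lu$ is independent of $l\in A$.

For $l_1\in A\setminus\{l_0\}$, the involution
\[
\theta=1-(v_{l_0}-v_{l_1})(\phi_{l_0}-\phi_{l_1})
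\]
swaps $v_{l_0}$ with $v_{l_1}$, and fixes $u$ and the other $v_l$. It is congruent to the matrix $\bar\theta$ of the transposition $(l_0\ l_1)$. Hence $\theta g\bar\theta\in\Gamma_n$ sends $e_b$ to $u$, and $e_l$ to $v_l$ for $l\in A\setminus\{l_1\}$. So the cone on $\partial\tau$ with apex $(b,u)$ lies in $\cX_n$, as required.

The link of a nonempty simplex $\tau$ in $\cX_n$ is a thickening of $\cX_{n-|\tau|}$. The proposition follows from (F2) by induction on $n$.
\end{proof}

\subsection{Chains with prescribed support}
For a pairing $P$, the group $P^+\otimes I\otimes P^-$ is a nonunital ring with product
\[
(v\otimes a\otimes\phi)(v'\otimes a'\otimes\phi')=\langle\phi,v'\rangle\,v\otimes aa'\otimes\phi'.
\]
Let $\Gamma(P)$ be the group of invertible elements $1+x$ of its unitalization, with $x\in P^+\otimes I\otimes P^-$. This is a functor on pairings, and $\Gamma(\hyp^S)=\Gamma_S$. The bar complexes
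\[
C(P)=C_*(\Gamma(P);\ab)
\]
thus form a complex $C$ of paired modules.

For finite sets $X$ and $Y$, possibly overlapping, let $\Gamma(X,Y)$ be the group of $g\in\Gamma_{X\cup Y}$ with $g-1$ supported in rows $X$ and columns $Y$. It is the value of $\Gamma$ on
\[
\hyp^{X\cap Y}\oplus L_+^{X\setminus Y}\oplus L_-^{Y\setminus X}.
\]
The \textbf{row support} of a bar symbol $[g_1|\cdots|g_k]$ is the set of rows in which some $g_l-1$ is nonzero. Its \textbf{column support} is defined likewise. Face maps do not enlarge supports. Let $B(X,Y)$ be the quotient complex of $C_*(\Gamma(X,Y);\ab)$ spanned by the symbols whose column support equals $Y$ and whose row support contains $X\setminus Y$.

\begin{prop}\label{prop:B}
Let $k\geq0$ and $n=|X\cup Y|$.
\begin{enumerate}
\item If $n>2k+s-2$, then $\co_k(B(X,Y))=0$.
\item If $n=2k+s-2$, then $\co_k(\Gamma(X,Y);\ab)\to\co_k(B(X,Y))$ is onto.
\end{enumerate}
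\end{prop}
\begin{proof}
Write $B=B(X,Y)$, $i=|X\setminus Y|$ and $N=|Y|$, so $n=i+N$. For $S\subseteq Y$ put $G_S=\Gamma(X,S)$, and let $G=G_Y$. For $x\in X\setminus Y$, erasing row $x$ of $g-1$ defines an idempotent endomorphism $\rho_x$ of each $G_S$, and these commute. Let $F(S)$ be the direct summand of $C_*(G_S;\ab)$ cut out by $\epsilon=\prod_x(1-\rho_x)$. It is isomorphic to the quotient spanned by the symbols whose row support contains $X\setminus Y$. By Lemma \ref{lem:support}, $\Tot_YF\simeq B$.

\emph{Step 1: $\co_k(B)=0$ if $N\geq k+s$.} Let $Z$ be the complex with simplices $\{(y,ge_y):y\in A\}$ for $A\subseteq Y$ and $g\in G$. The stabilizer of $\{(y,e_y):y\in A\}$ is $G_{Y\setminus A}$. So $\Tot_Y(S\mapsto\zz[G/G_S])$ is the augmented chain complex of $Z$, shifted up by one.

An element of $G$ consists of an element of $\Gamma_{X\cap Y}$ together with arbitrary entries from $I$ in the other positions of $X\times Y$. Hence $Z$ is the join of a thickening of $\cX_{|X\cap Y|}$ with $|Y\setminus X|$ nonempty discrete sets. By Proposition \ref{prop:X}, $Z$ is $(N-s-1)$-acyclic.

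By Shapiro's lemma, $\Tot_Y(S\mapsto C_*(G_S;\ab))$ computes the homology of $G$ with coefficients in the shifted chain complex of $Z$ tensored with $\ab$. So it has no homology in degrees $\leq N-s$. The same holds for its summand $\Tot_YF$.

\emph{Step 2: the lowest homology of $F$.} Put $\bar G_S=\Gamma(X\cap Y,S)$. Then $G_S=(I^S)^i\rtimes\bar G_S$, where $\bar G_S$ acts on each space of rows $I^S$ by right multiplication. By the K\"unneth theorem, $\epsilon\,\co_q((I^S)^i;\ab)$ vanishes for $q<i$, and for $q=i$ it equals
\[
\Theta(S):=(I^S)^{\otimes i}\otimes\ab.
\]
The $\rho_x$ act on the Lyndon--Hochschild--Serre spectral sequence of this semidirect product. It follows that
\[
\co_qF(S)=0\ \text{ for }q<i,\qquad \co_iF(S)=\Theta(S)/\Theta'(S),
\]
where $\Theta'(S)$ is spanned by the elements $\theta g-\theta$ with $\theta\in\Theta(S)$ and $g\in\bar G_S$.

Now \eqref{eq:ss} shows that $\co_k(B)=0$ for $k<i$, that $\co_i(B)=\cube_0(\Theta/\Theta')$, and that
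\begin{equation}\label{eq:edge}
\co_{i+1}F(Y)\to\co_{i+1}(B)\to\cube_1(\Theta/\Theta')
\end{equation}
is exact. In particular $\co_i(G;\ab)$ surjects onto $\co_i(B)$. The cube $\Theta$ is a direct sum indexed by $i$-tuples in $Y$. So if $N>i$, Lemma \ref{lem:support} gives $\cube_*(\Theta)=0$. In that case
\[
\co_i(B)=0\quad\text{and}\quad\cube_1(\Theta/\Theta')\cong\cube_0(\Theta').
\]

\emph{Step 3: $\co_{i+1}(G;\ab)\to\co_{i+1}(B)$ is onto if $N=i+s$.} By \eqref{eq:edge}, it suffices to show that $\Theta'(Y)$ is the sum of the $\Theta'(S)$ with $S\subsetneq Y$.

For $m>s$ the complex $\cX_m$ is connected, so $\Gamma_m$ is generated by the stabilizers of the $e_y$. Each stabilizer is generated by a copy of $\Gamma_{m-1}$ and elementary matrices over $I$. Hence $\bar G_Y$ is generated by its elementary matrices and its subgroups $\Gamma_A$ with $A\subseteq X\cap Y$ and $|A|\leq s$. Therefore $\Theta'(Y)$ is spanned by the elements $\theta g-\theta$, where $g$ is such a generator and $\theta\in\Theta(S)$ with $|S|\leq i$. There are three cases:
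\begin{itemize}
\item If $g=1+tE_{xy}$, then $\theta g-\theta\in\Theta'(S\cup\{y\})$, and $|S\cup\{y\}|\leq i+1<N$.
\item If $g\in\Gamma_A$ and $A\cap S=\emptyset$, then $\theta g=\theta$.
\item If $g\in\Gamma_A$ and $A\cap S\neq\emptyset$, then $\theta g-\theta\in\Theta'(S\cup A)$, and $|S\cup A|\leq i+s-1<N$.
\end{itemize}

\emph{Step 4: conclusion.} Assume $i+N\geq2k+s-2$.
\begin{itemize}
\item If $i>k$, then $\co_k(B)=0$ by Step 2.
\item If $i=k$, Step 2 gives surjectivity. It gives vanishing when $n>2k+s-2$, since then $N>k$.
\item If $i<k$, then $N\geq k+s$ and Step 1 gives vanishing, unless $i=k-1$ and $N=k+s-1$. In that case $n=2k+s-2$ and Step 3 gives surjectivity.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:hyper}
Let $k,m,i,j\geq0$.
\begin{enumerate}
\item If $m+i+j>2k+s-2$, then $\hyfi k(C^{i,j})_m=0$.
\item If $m+i+j\geq2k+s-2$, then the edge map $\co_k(C^{i,j})_m\to\hyfi k(C^{i,j})_m$ is onto.
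\end{enumerate}
\end{cor}
\begin{proof}
Choose disjoint sets $X_0,Y_0$ of sizes $i,j$, both disjoint from $[m]$, and put $X=[m]\sqcup X_0$. By Lemma \ref{lem:support}, $\hyfi*(C^{i,j})_m$ is the homology of a quotient $Q$ of $C_*(\Gamma(X,[m]\sqcup Y_0);\ab)$. This quotient is spanned by the symbols whose row support contains $X_0$, whose column support contains $Y_0$, and whose two supports together cover $[m]$.

Filter $Q$ by the size of the column support. The graded pieces are sums of the complexes $B(X,Y)$ with $Y_0\subseteq Y\subseteq[m]\sqcup Y_0$, and $|X\cup Y|=m+i+j$ for each of them. So (1) follows from Proposition \ref{prop:B}(1).

For (2), Proposition \ref{prop:B} lets us lower the filtration of any $k$-cycle of $Q$ by subtracting a boundary and images of cycles of the groups $\Gamma(X,Y)$. After finitely many steps nothing remains. So $\co_k(Q)$ is spanned by cycles of $C_*(\Gamma(X,[m]\sqcup Y_0);\ab)$. The map from this complex to $Q$ factors through the projection onto its summand $C^{i,j}(\hyp^{[m]})$, which proves (2).
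\end{proof}

For $i=j=0$, part (1) improves \cite[Proposition 5.4]{CMNR} by one when $s\geq2$.

\subsection{The stable ranges}\label{sec:ranges}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W_q$ be the paired module $\co_q(C)$, so that $V$ is the $\FI$-module underlying $W_k$. Theorem \ref{thm:gen} and Corollary \ref{cor:hyper}(1) give $t_0(V)\leq2k+s-2$. By Theorem \ref{thm:paired}, it remains to prove
\[
\tw_1(W_k)\leq2k+s-1.
\]
We induct on $k$. Fix $m,i,j$ with $m+i+j\geq2k+s$. Since $\Delta_\pm$ are exact, \eqref{eq:ss} reads
\[
E^2_{p,q}=\cofi p(W_q^{i,j})_m\Longrightarrow\hyfi{p+q}(C^{i,j})_m.
\]
By Corollary \ref{cor:hyper}(2), the edge map is onto in total degree $k+1$. Hence $E^\infty_{1,k}=0$.

For $r\geq2$ no nonzero differential leaves $E^r_{1,k}$, and the incoming one starts at $E^r_{r+1,\,k-r+1}$. If $k-r+1\geq0$, the induction hypothesis and Theorem \ref{thm:paired} give
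\[
\tw_{r+1}(W_{k-r+1})\leq2(k-r+1)+s-1+r=2k+s+1-r<m+i+j.
\]
So all incoming differentials vanish, and $\cofi1(W_k^{i,j})_m=E^\infty_{1,k}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $Q$ be the coequalizer of the parallel maps in \eqref{eq:coeq}, and $\pi\colon Q\to V_n$ the induced map. By Theorem \ref{thm:main}, $\cofi0(V)_n=\cofi1(V)_n=0$. Thus
\[
\bigoplus_{|S|=n-2}V_S\to\bigoplus_{|S|=n-1}V_S\to V_n\to0
\]
is exact, where $S$ runs over subsets of $[n]$. The relations in this presentation hold in $Q$. We obtain a map $\lambda\colon V_n\to Q$ that commutes with permutation matrices and satisfies $\lambda(\iota x)=[1\otimes x]$ for $x\in V_{n-1}$. Clearly $\pi\lambda=\mathrm{id}$, so it suffices to show that $\lambda$ is onto.

On the image of $V_{n-1}$, the map $\lambda$ is $\GL_{n-1}(R)$-equivariant. Conjugating by permutations, it is $\GL_T(R)$-equivariant on the image of $V_T$ for each $T\subsetneq[n]$. Since $t_0(V)\leq n-3$, the group $V_n$ is spanned by the images of the $V_S$ with $|S|\leq n-3$. For such an $S$, the matrix $1+rE_{ab}$ lies in $\GL_T(R)$ for the proper subset $T=S\cup\{a,b\}$. So $\lambda$ is equivariant for the group $\mathrm E_n(R)$ generated by elementary matrices.

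Because $n>s$, we have $\GL_n(R)=\mathrm E_n(R)\GL_{n-1}(R)$ \cite{Bass}. Hence $Q$ is spanned by the $\mathrm E_n(R)$-translates of the classes $[1\otimes x]$. These all lie in the image of $\lambda$.
\end{proof}

\subsection{Examples attaining the bounds}
It remains to prove Theorem \ref{thm:sharp}. The upper bounds in it come from Theorem \ref{thm:main}, so only lower bounds are needed. For commuting elements $g_1,\dots,g_k$ of a group, we write $g_1\times\dots\times g_k$ for the homology class of $\sum_\sigma\operatorname{sgn}(\sigma)[g_{\sigma(1)}|\cdots|g_{\sigma(k)}]$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Choose a maximal ideal $\mathfrak m\supseteq I$, an $R$-linear surjection $I\to R/\mathfrak m$, and $y\in I$ mapping to $1$. The surjection kills $I^2$. Applying it to the entries of $g-1$ therefore gives a homomorphism $\alpha\colon\Gamma_{2k}\to\Mat_{2k}(R/\mathfrak m)$. The cocycle
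\[
[g_1|\cdots|g_k]\mapsto\prod_{a=1}^k\alpha(g_a)_{2a-1,2a}
\]
vanishes on $\Gamma_S$ for every $S\subsetneq[2k]$. It takes the value $1$ on $(1+yE_{12})\times\dots\times(1+yE_{2k-1,2k})$. So $\cofi0(V)_{2k}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
\emph{Some linear algebra.} For a commutative ring $\Bbbk$, put
\[
\Lambda^r_n(\Bbbk)={\textstyle\bigwedge^r}\Bbbk^n\otimes{\textstyle\bigwedge^r}(\Bbbk^n)^*.
\]
Wedging in each factor makes $\bigoplus_r\Lambda_n^r$ a commutative algebra generated by $\Lambda^1_n=\Mat_n(\Bbbk)$. We denote its product by a dot and matrix multiplication by $\circ$. Let $\omega_n=\sum_cE_{cc}\in\Lambda^1_n$. Let $\kappa\colon\Lambda^r_n\to\Lambda^{r-1}_n$ be the contraction, that is, the transpose of multiplication by $\omega_n$ in the monomial bases. Explicitly,
\begin{equation}\label{eq:kappa}
\kappa(A_1\cdots A_r)=\sum_a\tr(A_a)\prod_{c\neq a}A_c-\sum_{a\neq b}(A_a\circ A_b)\cdot\prod_{c\neq a,b}A_c.
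\end{equation}
On $\Lambda^r_n$ we have $\kappa\omega_n-\omega_n\kappa=n-2r$. So on $\Lambda^k_{2k}(\zz)$ we get $\|\omega_{2k}\cdot x\|=\|\kappa x\|$, and the two operators have the same kernel. Hence $\nu\omega_{2k}=\beta\kappa$ on $\Lambda^k_{2k}(\zz)$ for some integer $\nu\geq1$ and some integral matrix $\beta$. Put $q=4\nu$ and $\Bbbk=\zz/q$. Lifting to $\zz$, we see that
\begin{equation}\label{eq:prim}
x\in\Lambda^k_{2k}(\Bbbk)\text{ and }\kappa x=0\quad\Longrightarrow\quad\omega_{2k}\cdot x\equiv0\pmod2.
\end{equation}

\emph{The ring.} Let $\mathfrak n$ be the augmentation ideal of the free algebra $\Bbbk\langle x_1,\dots,x_k\rangle$ modulo all words of length $3$. Consider the nonunital subring
\[
I=\Big\{(qm_1,\dots,qm_k;\,y)\in\zz^k\times\mathfrak n\ :\ y\equiv\sum_am_ax_a\pmod{\mathfrak n^2}\Big\}
\]
of $\zz^k\times\mathfrak n$, and let $R=\zz\oplus I$ be its unitalization. Then $R$ is finite over $\zz$, so $\sr(R)\leq2$. Also $\gaga_n=\GL_n(\zz)$. Let $y_a\in I$ have $q$ in position $a$, zero in the other integer positions, and last entry $x_a$.

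For $g\in\Gamma_n$, write the $\mathfrak n$-component of $g-1$ as
\[
\sum_a\alpha_a(g)x_a+\sum_{a,b}\alpha_{ab}(g)x_ax_b.
\]
Each $\alpha_a\colon\Gamma_n\to\Mat_n(\Bbbk)$ is a homomorphism. We need two properties.
\begin{itemize}
\item The cocycle $[g|h]\mapsto\alpha_a(g)\circ\alpha_b(h)$ is a coboundary, since it equals $\alpha_{ab}(gh)-\alpha_{ab}(g)-\alpha_{ab}(h)$.
\item We have $\tr\alpha_a=0$. Indeed, the $a$-th integer component of $g$ is a matrix $1+qA\in\GL_n(\zz)$ with $A\equiv\alpha_a(g)\pmod q$. Its determinant is $1$ because $q\geq3$, and is congruent to $1+q\tr A$ modulo $q^2$.
\end{itemize}
The cocycle $[g_1|\cdots|g_k]\mapsto\alpha_1(g_1)\cdots\alpha_k(g_k)$ defines maps
\[
\Omega\colon V_n\to\Lambda^k_n(\Bbbk)
\]
that are compatible with injections and with $\GL_n(\zz)$. By \eqref{eq:kappa}, the two properties above, and graded commutativity of cup products, we have $\kappa\Omega=0$.

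\emph{Generators.} The class $z=(1+y_1E_{12})\times\dots\times(1+y_kE_{2k-1,2k})\in V_{2k}$ has
\[
\Omega(z)=E_{12}\cdot E_{34}\cdots E_{2k-1,2k}.
\]
This monomial involves all $2k$ indices, so $t_0(V)\geq2k$.

\emph{Relations.} Put $e=e_1+e_2+e_3$. For each cyclic permutation $(u,v,w)$ of $(1,2,3)$,
\[
1+y_1e(f_u-f_v)=\big(1+y_1(e_u+e_v)(f_u-f_v)\big)(1+y_1E_{wu})(1-y_1E_{wv}).
\]
The product of the three left sides is $1$. Pass to $\co_1(\Gamma_3)$ and collect the factors by their pairs of indices. We obtain $h_{uv}\in\Gamma_{\{u,v\}}$ whose classes satisfy
\[
[h_{12}]+[h_{23}]+[h_{31}]=0\quad\text{in }\co_1(\Gamma_3),
\]
with $\alpha_1(h_{12})_{11}=1$ and $\alpha_a(h_{12})=0$ for $a>1$.

Let $T=\{4,\dots,2k+1\}$, and set
\[
z_{uv}=h_{uv}\times(1+y_2E_{45})\times\dots\times(1+y_kE_{2k,2k+1})\in V_{\{u,v\}\cup T}.
\]
The three classes $z_{uv}$ sum to zero in $V_{2k+1}$, so they define an element of $\cofi1(V)_{2k+1}$. If this element were zero, $z_{12}$ would be a sum of classes from proper subsets of $\{1,2\}\cup T$.

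Put $\eta=E_{45}\cdots E_{2k,2k+1}$. For $x\in V_{\{1,2\}\cup T}$ and $c=1,2$, let $\chi_c(x)$ be the coefficient of $E_{cc}\cdot\eta$ in $\Omega(x)$. The coefficient of $\eta$ in $\kappa\Omega(x)=0$ gives $\chi_1=-\chi_2$. The functional $\chi_c$ kills the classes from any subset not containing $\{c\}\cup T$. So $\chi_1$ kills the classes from every proper subset. But $\chi_1(z_{12})=1$. Hence $t_1(V)\geq2k+1$ and $\reg(V)\geq2k$.

\emph{The coequalizer.} Let $n=2k+2$ and
\[
U=\Lambda^{k+1}_n(\zz/2)\big/\,\omega_n\cdot\Lambda^k_n(\zz/2).
\]
The map $\mu\colon V_{n-1}\to U$ given by $\mu(x)=E_{nn}\cdot\Omega(x)$ is $\gaga_{n-1}$-equivariant. For $x\in V_{n-2}$, \eqref{eq:prim} gives
\[
\mu(\iota x)-\varsigma\mu(\iota x)=(E_{nn}+E_{n-1,n-1})\cdot\Omega(x)=(\omega_n-\omega_{n-2})\cdot\Omega(x)=0\quad\text{in }U.
\]
If \eqref{eq:coeq} were a coequalizer, $\mu$ would thus extend to a $\gaga_n$-map $V_n\to U$.

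The matrix $g=1+E_{n-1,n}$ centralizes $\Gamma_{n-2}$, so it fixes the image of $z$ in $V_n$. However,
\[
g\mu(\iota z)-\mu(\iota z)=E_{12}\cdot E_{34}\cdots E_{n-1,n}.
\]
This is nonzero in $U$, because each monomial in a multiple of $\omega_n$ has an index common to its two wedge factors. So \eqref{eq:coeq} is not a coequalizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Let $R=I$ be the ring of continuous real functions on $X=\mathbb{RP}^{s-1}$. Its stable rank is $\dim X+1=s$ by Vaserstein's theorem \cite{Va}. An element of $\GL_s(R)$ is a map $X\to\GL_s(\mathbb R)$, and so is the clutching function of a vector bundle on the suspension of $X$. Cup products vanish on a suspension, so the top Stiefel--Whitney class defines a homomorphism
\[
w_s\colon\GL_s(R)\to\co^{s-1}(X;\zz/2).
\]
It vanishes on $\GL_S(R)$ for $S\subsetneq[s]$, since the bundle then has a trivial summand. Now consider the map that sends a line to the reflection along it. Its last column is a map $X\to S^{s-1}$ of odd degree, so $w_s$ is nonzero on it. Hence $\cofi0(V)_s\neq0$.
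\end{proof}

\end{document}
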